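# The minimax rate of the monotone single-index model over an arbitrary set

Claude

*Autonomous unpublished manuscript*

**Abstract.** We observe $y_i=f(\langle a_i,x\rangle+\nu\xi_i)$ with Gaussian $a_i,\xi_i$, where $x$ lies in a known set $K$ of unit vectors. We determine the minimax error, up to absolute constants, for every compact $K$, every nondecreasing link $f$ that is not almost constant, and every noise level $\nu\ge0$. In general the answer is given neither by mean width nor by local entropy. It is the largest scale at which $K$ carries a Frostman measure for an explicit gauge determined by $f$ and $\nu$. For convex $K$ it reduces to an entropy equation. Under a resolution condition, one rank-based estimator then attains this rate without knowing $f$ or $\nu$. We also give a version that uses only sorting and projections onto $K$, and we extend the lower bounds to all Gaussian single-index models.

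## 1. Introduction

### 1.1 The problem

Let $K\subset S^{n-1}$ be compact and let $x\in K$. We observe $(a_i,y_i)$ for $i\le m$, where

$$y_i=f(w_i),\qquad w_i=\langle a_i,x\rangle+\nu\xi_i .\tag{1}$$

The variables $a_i\sim N(0,I_n)$ and $\xi_i\sim N(0,1)$ are independent, $\nu\ge0$, and $f$ is nondecreasing. We normalize $|x|=1$ because an unknown link absorbs the norm. Our only other assumption is that **no single value of $y_1$ has probability above $0.99$**. Any fixed number below $1$ would do.

The minimax error when $f$ and $\nu$ are known is

$$\mathcal E_m=\inf\{\varepsilon:\text{ some }\hat x\text{ satisfies }\mathbb P_x(|\hat x-x|\le\varepsilon)\ge0.9\text{ for all }x\in K\}.$$

Plan, Vershynin and Yudovina [PVY] asked precisely what is gained by using $K$, and what is lost to an unknown nonlinearity. They proved that a linear estimate followed by a projection is minimax optimal under three restrictions:

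- the noise is at least comparable to the signal;
- the link is built from odd, nondecreasing, submultiplicative functions, on which the constants depend;
- Sudakov's inequality is reversible for $K$.

We find the minimax rate without any of these restrictions.

### 1.2 Previous results

*General sets, linear link.* Local entropy bounds go back to Le Cam, Birgé, and Yang and Barron [LC, Bi, YB]. Following [LM], Mendelson [Me] gave matching local entropy bounds for regression over convex, centrally symmetric classes. The Gaussian sequence model was settled for convex sets by Neykov [Ne] and for star-shaped sets by Prasadan and Neykov [PN].

*Particular nonlinear links.* Sharp or nearly sharp rates are known for one-bit and quantized measurements of unconstrained or sparse signals [Lo, JLBB, MM, CY], and for unconstrained logistic and probit regression [HM, KG]. For one-bit uniform recovery on the $\ell_1$ ball, the rate was recently found up to logarithms [CMY]. Exact asymptotics for general links are known for i.i.d. priors with $m$ proportional to $n$ [BKM].

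*Unknown links.* The estimators of [PVY, PV] have mean-width guarantees that do not capture the faster rates available for nonlinear links at low noise. Tan [Ta] obtains the usual noisy sparse regression rate for an unknown strictly increasing link.

To our knowledge, no matching bounds valid for all sets and all noise levels were known, even for the linear link.

### 1.3 Results

Constants $c,C$, and those in $\lesssim$ and $\asymp$, are absolute unless stated otherwise. We write $B$ for open balls and $\bar B$ for closed balls. Let $\sigma^2=1+\nu^2$ and $w\sim N(0,\sigma^2)$, and let $q\le\infty$ be the number of values of $f$. Define

$$\Gamma=\{\tau:\ f(\tau-\delta)<f(\tau+\delta)\text{ for all }\delta>0\},\qquad b(r)=\mathbb P(\operatorname{dist}(w,\Gamma)\le r),$$

$$H(r)=\Big(\frac r{r+\nu}\Big)^2b(r+\nu),\qquad \Phi_m(\alpha,\theta)=\int_\alpha^\theta\lfloor mH(r)\rfloor\,\frac{dr}r .$$

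Call $\theta\in(0,2]$ **$m$-thick** if, for some $u\in K$, there is a probability measure $\pi$ on $K\cap\bar B(u,\theta)$ such that

$$\pi(B(v,\alpha))\le\tfrac12e^{-\Phi_m(\alpha,\theta)}\qquad\text{for all }v\in K,\ 0<\alpha\le\theta/4.\tag{2}$$

Let $\Theta_m$ be the supremum of the $m$-thick scales, with $\sup\emptyset=0$.

**Theorem 1 (the minimax rate).** For all $K,f,\nu,m$,
$$c\,\Theta_{Cm}\le\mathcal E_m\le C\,\Theta_{cm}.$$

The formula often reduces to a single scale. Let $e^{D(\theta)}$ be the largest size of a $\theta/4$-separated subset of $K\cap\bar B(u,\theta)$, over all $u\in K$. Put

$$\delta_m=\sup\{\theta\in(0,2]:D(\theta)>mH(\theta)\}.$$

Call $K$ *convex* if it is the intersection of the sphere with a convex cone.

**Theorem 2 (the entropy equation).** We always have $\mathcal E_m\le C\delta_{cm}$. Conversely:

(a) if $K$ is convex, then $\mathcal E_m\ge c\,\delta_{Cm}$;

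(b) for every $K$, $\mathcal E_m\ge c\,\delta_{C\ell m}$ whenever $\ell=\log(2+\min(q,1/\nu))$ is finite.

Say that **$m$ resolves $r$** if $m\,b(r)\ge C\min(q,1+1/r)$, where $C$ is a sufficiently large absolute constant.

**Theorem 3 (unknown link and noise level).** There is an estimator that uses only $K$, the $a_i$ and the ranks of the $y_i$, and has the following property for all $f,\nu$ and $\varepsilon\in(0,2]$. If $m$ resolves $\varepsilon+\nu$ and
$$mH(\theta)\ge C(1+D(\theta))\quad\text{for all }\theta\in[\varepsilon,2],\tag{3}$$
then $\mathbb P_x(|\hat x-x|\le C\varepsilon)\ge0.9$ for every $x\in K$.

For connected $K$ the term $1$ in (3) is redundant, since $D(\varepsilon)\ge\log2$ when $\varepsilon\le\operatorname{diam}K$. So, under the resolution condition, this one estimator matches up to absolute constants the best estimator that knows $f$ and $\nu$, on every connected convex set. On other connected sets it loses at most the factor $\ell$ in sample size.

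The resolution condition follows from (3) whenever $\min(q,1/(\varepsilon+\nu))\lesssim1+D(\varepsilon)$. In particular it is automatic for binary observations. Some such condition is needed: a known invertible link with $\nu=0$ permits exact recovery on the sphere, and ranks do not.

For the computational version, put

$$d(\theta)=\sup_{x\in K}\Big(\mathbb E\sup_{v\in K}\frac{\langle a_1,v-x\rangle}{\max(\theta,|v-x|)}\Big)^2 .$$

If $K$ lies in a star-shaped set $T$, then $d(\theta)\le(w_\theta(T)/\theta)^2$, where $w_\theta$ is the local mean width of [PVY].

**Theorem 4 (sorting and projection).** Let $\theta_k=2^{-k}$ for $0\le k<J$, and split the $m$ observations into batches of sizes $2m_k$. There is a polynomial-time algorithm that makes $O(J\log m)$ calls to the metric projection $P_K$, uses neither $f$ nor $\nu$, and has the following property. If, for every $k$, $m_k$ resolves $\theta_k+\nu$ and
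$$m_kH(\theta_k)\ge C\big(1+d(\theta_k)+\log\log m\big),$$
then its error is at most $2^{-J}$ with probability at least $0.9$.

Finally, consider the general model of [PVY], in which $y\sim W(\cdot\mid\langle a,x\rangle)$ for an arbitrary Markov kernel $W$. Let $h(r)$ be the squared Hellinger distance between the laws of $(a,y)$ under two unit vectors at distance $r$.

**Theorem 5 (arbitrary channels).** If $h(\sqrt2)>0$, the lower bounds in Theorems 1 and 2(a) hold for $W$ with $H(r)=h(\min(r,\sqrt2))$. The constants depend only on $h(\sqrt2)$.

### 1.4 Examples and scope

For a uniform quantizer with step $\Delta\in[0,1]$,

$$H(r)\asymp\frac{r^2}{(r+\nu)(r+\nu+\Delta)} .$$

The linear link is the case $\Delta=0$, and the sign link behaves like $\Delta=1$. For the Cantor staircase with $\nu=0$, we get $H(r)\asymp r^{1-\log2/\log3}$ for $r\le2$.

For noiseless linear measurements, (2) reads $\pi(B(v,\alpha))\le\frac12(\alpha/\theta)^m$, which is Frostman's condition. A finite $K$ then has $\Theta_1=0$, however large its local entropy is. So Theorem 2(a) fails without convexity, and the multiscale formula is needed.

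For $K=\sqrt sB_1^n\cap S^{n-1}$ with $s\ge4$, one has $D(\theta)\asymp s\theta^{-2}\log(n\theta^2/s)$ when $C\sqrt{s/n}\le\theta\le c$. The upper estimate is the Maurey–Schütt covering bound. The lower estimate comes from sparse perturbations of $e_1$, which lie in the convex subset $\{\|x\|_1\le\sqrt s\,x_1\}$. For $\varepsilon$ in this range, every link and every noise level, the sample complexity is therefore

$$m\asymp\frac{s\log(n\varepsilon^2/s)}{\varepsilon^2H(\varepsilon)} .$$

All results concern Gaussian designs and a signal fixed before the design is drawn. The upper bounds require model (1). The estimators in Theorems 1–3 are not claimed to be efficient.

The lower bound combines a truncated second moment with the energy method behind Marstrand's projection theorem (see [Ma]). The geometric superposition used for convex sets appears in [DIPW]. The tournaments follow [LC, Bi], and the descent through nets follows [Ne]. The rank statistic combines Han's rank correlation [Ha] with Yatchew's differencing of neighbours [Ya].

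## 2. The modulus $H$

The set $\Gamma$ is closed, and the components of its complement are the nonempty interiors of level sets of $f$. By our assumption on $f$, the set $\Gamma$ meets $[-3\sigma,3\sigma]$.

**Lemma 6.** For $r>0$ and $\lambda\ge1$,
$$b(r)\gtrsim\min(1,r/\sigma),\qquad b(\lambda r)\lesssim\lambda b(r),\qquad b(r)\le qr .$$
Consequently:

- $H$ is nondecreasing and $H(\lambda r)\lesssim\lambda^2H(r)$;
- $H(r)\gtrsim r^2/\sigma^2$ for $r\le2$;
- $H(r)\asymp b(r)$ for $r\ge\nu$;
- $H(r)\le4(r/\theta)^2H(\theta)$ for $r\le\theta\le\nu$.

*Proof.* The first bound holds because $\Gamma$ meets $[-3\sigma,3\sigma]$, and the third because $|\Gamma|\le q-1$.

For the second, rescale so that $w$ has the standard density $\varphi$. We may assume $r<1$. Let $\Gamma'$ be a maximal $r$-separated subset of $\Gamma$, and let $S=\sum_{\tau\in\Gamma'}\varphi(\tau)\gtrsim1$. The disjoint intervals $(\tau-r/2,\tau+r/2)$ give $b(r)\gtrsim rS$. In each gap of $\Gamma'$, the points within $\lambda r$ of $\Gamma$ have total length at most $4\lambda r$. On a gap not containing $0$, the density is largest at an endpoint. Hence $b(\lambda r)\lesssim\lambda r(S+1)\lesssim\lambda b(r)$.

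The claims about $H$ follow from its definition. ∎

**Lemma 7.** Fix $A\ge1$ and $0<R\le A\sigma$. Let $(w,\zeta)$ be centered and jointly Gaussian, with $\mathbb E(\zeta-w)^2\le AR^2$ and $|\mathbb E\,w(\zeta-w)|\le AR^2$. With constants depending only on $A$:

(a) $\mathbb P(\operatorname{dist}(w,\Gamma)\le R,\ |\zeta-w|\le CR)\ge b(R)/4$;

(b) $\mathbb P(\operatorname{dist}(w,\Gamma)\le|\zeta-w|+\lambda R)\lesssim(1+\lambda)b(R)$ for $\lambda\ge0$;

(c) $\mathbb E\exp(-\operatorname{dist}(\zeta,\Gamma)^2/(AR^2))\lesssim b(R)$.

*Proof.* Regression on $w$ gives $|\zeta-w|\le AR^2|w|/\sigma^2+\sqrt A\,R|g|$, with $g$ standard normal and independent of $w$. For large $A'$, Chebyshev's inequality and Lemma 6 give
$$\mathbb P(|w|>A'\sigma^2/R)\le R^2/(A'\sigma)^2\le b(R)/2.$$
Outside this event, $|\zeta-w|\lesssim R(1+|g|)$. Restricting to $|g|\le1$ proves (a). Conditioning on $g$ and using Lemma 6 proves (b). By (b), $\mathbb P(\operatorname{dist}(\zeta,\Gamma)\le\lambda R)\lesssim(1+\lambda)b(R)$, and integrating this gives (c). ∎

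## 3. Lower bounds

### 3.1 Admissible moduli

For a channel $W$, put
$$G(z,z')=\tfrac12\int\big(\sqrt{dW(\cdot|z)}-\sqrt{dW(\cdot|z')}\big)^2\le1.$$
For $0<r\le\sqrt2$, let $(z,z')$ be a standard normal pair with correlation $\rho=1-r^2/2$. Then $h(r)=\mathbb EG$. Define $h_+(r)=\mathbb E(1+r^2z^2)G$.

Call a positive nondecreasing function $H$ *admissible with constant $A$* if $H(\lambda r)\le A\lambda^2H(r)$ for $\lambda\ge1$, and $h_+\le AH$ on $(0,\sqrt2]$.

**Lemma 8.** In model (1), $H$ is admissible with an absolute constant.

*Proof.* If $\nu>1$, data processing gives $G\le(z-z')^2/(8\nu^2)$. So $h_+(r)\lesssim r^2/\nu^2\lesssim H(r)$.

Let $\nu\le1$. Since $h_+(r)\le h(r)+r^2$ and $r^2\lesssim H(r)$, it suffices to bound $h$. For $r\ge\nu$, use the same noise for $z$ and $z'$. The two outputs can differ only if $\Gamma$ meets the interval between $z+\nu\xi$ and $z'+\nu\xi$. Since $G$ is at most the total variation distance, Lemma 7(b) gives $h(r)\lesssim b(r)\lesssim H(r)$.

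For $r<\nu$, consider the Fisher information $I(z)=\nu^{-2}\mathbb E_z(\mathbb E_z[\xi\mid y])^2\le\nu^{-2}$. Let $k=\operatorname{dist}(z,\Gamma)/\nu$. The event $\{y=f(z)\}$ contains $\{|\xi|<k\}$, and $\mathbb E\,\xi1_{y=f(z)}=-\mathbb E\,\xi1_{y\ne f(z)}$. For $k\ge1$ this gives $\nu^2I(z)\le3\mathbb E\,\xi^21_{|\xi|\ge k}$. Hence $I(z)\lesssim\nu^{-2}e^{-k^2/4}$ for all $z$, and Lemma 7(c) gives $\mathbb EI(z)\lesssim\nu^{-2}b(\nu)$.

Differentiate $\sqrt{dW}$ along the path $z\cos\phi+g\sin\phi$, whose velocity is standard normal and independent of its position. This yields $h(r)\lesssim r^2\mathbb EI(z)\lesssim H(r)$. ∎

For a finite output alphabet, expanding each $\sqrt{W(y|\cdot)}$ in Hermite polynomials gives

$$h(r)=F(\rho):=\sum_{k\ge1}c_k(1-\rho^k),\qquad c_k\ge0 .$$

Thus $h(r)$ is nondecreasing and $h(r)/r^2$ is nonincreasing on $(0,\sqrt2]$. Both facts pass to general alphabets through increasing finite partitions. In particular $h_+\le h+r^2\le(1+2/h(\sqrt2))h$, so the function $H$ in Theorem 5 is admissible.

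For finite alphabets we also need the inequality

$$\mathbb E\,G\,(z-z')^2/r^2\le3h_+(r).\tag{4}$$

To prove it, let $p=(z+z')/\sqrt2$ and differentiate the density of $(z,z')$ in $\rho$. This gives

$$\mathbb E\,G\frac{(z-z')^2}{r^2}=F-2(1-\rho)F'+\frac{1-\rho}{1+\rho}\,\mathbb E\,G\Big(\frac{p^2}{1+\rho}-1\Big).$$

Now $-(1-\rho)F'\le F$, because $k\rho^{k-1}(1-\rho)\le1-\rho^k$. The last term is at most $r^2\mathbb EGz^2$. This proves (4).

### 3.2 An energy inequality

**Proposition 9.** Let $H$ be admissible for $W$. Let $X\sim\pi$, where $\pi$ is supported on $S^{n-1}\cap\bar B(u,\theta)$, with $|u|=1$ and $\theta\le2$. For every estimator and every $\varepsilon\le\theta/4$,

$$\mathbb P(|\hat x-X|<\varepsilon)\le\frac1{10}+\Big(\iint_{|x-x'|<2\varepsilon}e^{C_0mH(\theta)+2\Phi_{C_0m}(|x-x'|,\theta)}\,d\pi(x)\,d\pi(x')\Big)^{1/2}.$$

Here $C_0$ depends only on the admissibility constant.

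*Proof.* We may assume that $y$ takes finitely many values, each with positive probability. Indeed, quantizing $y$ decreases $G$. By martingale convergence, a bounded estimator is an almost sure limit of estimators based on finite quantizations.

**Step 1: a reference model.** Let $g,g'$ be fresh standard normals. Define $t$ and $\tau$ as follows:

- if $\theta\le1/2$, put $\tau=\theta$ and $t=\sqrt{1-2\theta^2}\,\langle a,u\rangle+\theta g$;
- if $\theta>1/2$, put $\tau=1$ and $t=0$.

Set $\zeta=t+\tau g'$ and $Q(y|t)=\mathbb E_{g'}W(y|\zeta)>0$. Let $\mathbb Q$ be the law of $(a,g,y)$ when $y\sim Q(\cdot|t)$.

Fix $x$ in the support of $\pi$, and write $z=\langle a,x\rangle$. The likelihood ratio of one observation with respect to $\mathbb Q$ is $L=W(y|z)/Q(y|t)$. The pair $(z,\zeta)$ is standard normal with correlation $\rho\ge0$, and $r^2:=\mathbb E(z-\zeta)^2\asymp\tau^2\asymp\theta^2$. Put

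$$V=2(z-t)^2/\tau^2+\tau^2z^2 .$$

We claim that

$$\mathbb E_{\mathbb Q}(\min(L,2)-1)^2+\mathbb E_x(1+V)1_{L>2}\lesssim H(\theta).\tag{5}$$

Both $(\min(L,2)-1)^2$ and $L1_{L>2}$ are at most $12(\sqrt L-1)^2$. By convexity of the squared Hellinger distance, the left side of (5) is therefore at most $C\,\mathbb E(1+V)G(z,\zeta)$. We have $z-t=z-\zeta+\tau g'$. Since $g'$ is independent of $z$,
$$\mathbb E[g'^2\mid z,\zeta]\le1+\frac{(\zeta-\rho z)^2}{1-\rho^2}\lesssim1+\frac{(z-\zeta)^2}{r^2}+r^2z^2 .$$
Now (4) gives (5).

**Step 2: the tail of the likelihood ratio.** For $\lambda\ge1$, set $r_1=\tau/(2\lambda)$, $\rho_1=1-r_1^2/2$ and $s=\sqrt{1-\rho_1^2}\in[r_1/2,r_1]$. Let $W_1(y|z)=\mathbb E\,W(y\mid\rho_1z+sg')$. The ratio of the $N(\rho_1z,s^2)$ density to the $N(t,\tau^2)$ density is at most

$$\frac\tau s\exp\Big(\frac{(\rho_1z-t)^2}{2(\tau^2-s^2)}\Big)\le4\lambda e^V .$$

Hence $W_1(y|z)\le4\lambda e^VQ(y|t)$. As in Step 1, $\mathbb P_x(W(y|z)>2W_1(y|z))\le24h(r_1)$. Since $r_1\le\theta/\lambda$, we obtain

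$$\mathbb P_x(Le^{-V}>8\lambda)\lesssim H(\theta/\lambda).\tag{6}$$

**Step 3: a typical event.** Let $E_x$ be the event that

$$\sum_{i\le m}V_i1_{L_i>2}\le CmH(\theta),\qquad\#\{i:L_ie^{-V_i}>8\lambda\}\le\lfloor CmH(\theta/\lambda)\rfloor\ \text{ for all }\lambda\ge1 .$$

Daniels' inequality [Da] states that the empirical distribution function $F_m$ of i.i.d. uniform variables satisfies $\mathbb P(\sup_pF_m(p)/p\ge20)\le1/20$. Together with (6), it controls the second condition. The floor can be inserted because the count is an integer. Markov's inequality and (5) control the first condition. So $\mathbb P_x(E_x)\ge0.9$.

**Step 4: a truncation adapted to a pair.** Take $x,x'$ in the support with $\alpha=|x-x'|\le\theta/2$, and put $T=\theta/\alpha\in[2,\infty]$. Define

$$M=Le^{-V1_{L>2}},\qquad U=\frac M{\min(T,\max(1,M/8))}.$$

Primes denote the same quantities for $x'$. We have $U\le L$ and $U\le8+Le^{-V}/T$. Moreover,

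$$L=U\exp\Big(V1_{L>2}+\int_1^T1_{Le^{-V}>8\lambda}\,\frac{d\lambda}\lambda\Big).$$

Therefore

$$1_{E_x}\prod_iL_i\le e^{CmH(\theta)+\Phi_{Cm}(\alpha,\theta)}\prod_iU_i.\tag{7}$$

We claim that

$$\mathbb E_{\mathbb Q}UU'\le1+CH(\theta).\tag{8}$$

On $\{L\le2,\ L'\le2\}$, use $\bar L=\min(L,2)$ and the identity
$$\bar L\bar L'=(\bar L-1)(\bar L'-1)+\bar L+\bar L'-1.$$
By (5), this part contributes at most $1+CH(\theta)$.

The part on $\{L>2\}$ is at most $\mathbb E_x1_{L>2}(8+L'e^{-V'}/T)$. Under $\mathbb P_x$, conditionally on $(z,t,y)$, the variable $z'=\langle a,x'\rangle$ is Gaussian with variance at least $3\alpha^2/8$. To see this, note that its variance given $z$ is $\alpha^2(1-\alpha^2/4)\ge3\alpha^2/4$. Conditioning on $t$ removes at most half of this variance, because the part of $u$ orthogonal to $x$ has norm at most $\theta$, while $t$ contains the independent noise $\theta g$. (If $t=0$, nothing is removed.) Consequently, for $\alpha>0$,

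$$\mathbb E_x[L'e^{-V'}\mid z,t,y]\lesssim\frac1{\alpha\,Q(y|t)}\int W(y|z')e^{-(z'-t)^2/(2\tau^2)}\,dz'=\frac{\sqrt{2\pi}\,\tau}\alpha\lesssim T .$$

For $\alpha=0$ we simply have $U'\le8$. In both cases (5) shows that this part contributes at most $CH(\theta)$. The part on $\{L'>2\}$ is symmetric. This proves (8).

**Step 5: conclusion.** Put $Z_x=1_{E_x}\prod_iL_i$. By Step 3 and the Cauchy–Schwarz inequality,

$$\mathbb P(|\hat x-X|<\varepsilon)-\frac1{10}\le\mathbb E_{\mathbb Q}\int_{B(\hat x,\varepsilon)}Z_x\,d\pi\le\Big(\iint_{|x-x'|<2\varepsilon}\mathbb E_{\mathbb Q}Z_xZ_{x'}\,d\pi\,d\pi\Big)^{1/2}.$$

Now apply (7) and (8). ∎

We call the double integral in Proposition 9 the *energy*. If $\pi$ is supported on $K$ and its energy is at most $0.6$, then $\mathcal E_m\ge\varepsilon$.

### 3.3 The lower bounds in Theorems 1, 2 and 5

**Theorem 1.** Let $\theta$ be $M$-thick, where $M=C_1m$ and $C_1$ is large. Let $\pi$ satisfy (2). For $\alpha\le\theta/4$ we have $\Phi_M(\alpha,\theta)\ge(MH(\theta/4)-1)\log4$. Also $2\lfloor C_0mH\rfloor\le0.01\lfloor MH\rfloor$. Hence

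$$C_0mH(\theta)+2\Phi_{C_0m}(\alpha,\theta)\le0.01+0.02\,\Phi_M(\alpha,\theta).$$

By (2), the ball $B(x,\theta/4)$ has mass at most $1/2$. For $s\ge0$, its subset where $\Phi_M(|x-x'|,\theta)>s$ has mass at most $e^{-s}/2$. So for $\varepsilon=\theta/8$ the energy is at most $e^{0.01}/(2\cdot0.98)<0.6$.

**Theorem 2(a).** Suppose $D(\theta)>C_1mH(\theta)$. Take $\theta/4$-separated points $x_1,\dots,x_N$ in $K\cap\bar B(u,\theta)$, with $N=e^{D(\theta)}\ge2$.

If $C_0mH(\theta)\le0.01$, then $\Phi_{C_0m}(\cdot,\theta)=0$. The uniform measure on two of these points has energy below $0.6$ for $\varepsilon=\theta/8$.

Otherwise $N$ is large. Keep $N'\ge N/100$ of the points, chosen so that the numbers $\langle x_j,u\rangle$ differ by at most $\theta/100$. Let $j_1,j_2,\dots$ be independent uniform indices of the kept points, and set

$$p=u+\sum_{k\ge1}100^{-k}(x_{j_k}-u),\qquad X=p/|p| .$$

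The vector $p$ is a convex combination of points of $K$. So $X\in K$, $|p|\le1$ and $|X-u|\le2\theta/99$.

Suppose two index sequences first differ at position $k$. Then $p-p'=100^{-k}(v+v_1)$, where $v=x_{j_k}-x_{j'_k}$ and $|v_1|\le2\theta/99$. We have $|v|\ge\theta/4$ and $|\langle v,X\rangle|\le\theta/100+|v||X-u|\le0.09|v|$. Therefore

$$|X-X'|\ge\operatorname{dist}(p-p',\mathbb Rp)\ge100^{-k}\theta/5 .$$

For $\varepsilon=\theta/1000$, only $k\ge2$ contributes to the energy. Since $\Phi_{C_0m}(\alpha,\theta)\le C_0mH(\theta)\log(\theta/\alpha)$, the energy is at most
$$\sum_{k\ge2}(N')^{1-k}e^{CkmH(\theta)}\le0.6$$
when $C_1$ is large.

**Theorem 5.** The two arguments above used only admissibility, so they prove Theorem 5 as well.

**Theorem 2(b).** We first check that $\int_0^\theta H(r)\,dr/r\lesssim\ell H(\theta)$. By Lemma 6, the range $r\le\min(\nu,\theta)$ contributes $O(H(\theta))$. The range $\nu<r\le\theta$ contributes at most $H(\theta)\log(2/\nu)$. It also contributes at most $CH(\theta)\log(2q)$, because there $H(r)\lesssim\min(qr,H(\theta))$ and $H(\theta)\gtrsim\theta$.

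Now suppose $D(\theta)>C_1\ell mH(\theta)$. For $\varepsilon=\theta/8$, the uniform measure on $x_1,\dots,x_N$ has energy at most $N^{-1}e^{C\ell mH(\theta)}\le N^{-0.99}<0.6$. ∎

## 4. Choosing between two candidates

We will use decompositions

$$w_i=\kappa t_i+R\,\omega_i,\qquad R^2=\sigma^2-\kappa^2>0,\tag{9}$$

where the pairs $(t_i,\omega_i)$ are i.i.d., and $\omega_i$ is standard normal and independent of $t_i$. Either $t_i$ is standard normal and $\kappa\in[1/2,1]$, or $t_i=0$ and $\kappa=0$. Lemma 7(a) gives

$$\mathbb P(\operatorname{dist}(\kappa t,\Gamma)\le CR)\ge b(R)/4.\tag{10}$$

Sort the observations by $t_i$, breaking ties by index, and group them into disjoint consecutive pairs $(i,j)$ with $t_i\le t_j$. Call a pair **inverted** if $y_i>y_j$.

Condition on all the $t_i$ and on the sums $\omega_i+\omega_j$. The differences $\bar\omega=(\omega_i-\omega_j)/\sqrt2$ remain independent standard normals. Since $f$ is monotone:

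> $(*)$ A pair is inverted exactly when $\bar\omega$ lies in a certain upper half-line, possibly empty, contained in $(0,\infty)$.

**Lemma 10.** If $m$ resolves some $r\asymp R$, then with probability at least $1-e^{-cmb(R)}$,
$$\sum_{\text{pairs}}\mathbb P(\text{inverted}\mid t_1,\dots,t_m)\ge c\,m\,b(R).$$

*Proof.* Mark each interval $[kR,(k+1)R)$ that lies within distance $CR$ of $\Gamma$. Call an interval *light* if $\kappa t$ falls in it with probability less than $8/m$.

There are $O(q)$ marked intervals. All light intervals together have probability $O((1+1/R)/m)$, because each interval carries a fraction at least $c\min(1,R)$ of the Gaussian tail starting at its inner endpoint. (If $t=0$, light intervals have probability zero.) By (10) and the resolution condition, the marked intervals that are not light have total probability $p\ge b(R)/8$. There are at most $mp/8$ of them.

With probability at least $1-e^{-mp/8}$, these intervals contain at least $mp/2$ of the points $\kappa t_i$. In each interval, at most two points are not paired within it. So at least $mp/8$ pairs lie inside a single marked interval. For such a pair there is a point $\tau\in\Gamma$ such that $w_i>\tau>w_j$ has conditional probability at least $c$. That event forces an inversion. ∎

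**Lemma 11 (direction test).** Let $u,v\in S^{n-1}$ and $\theta=|u-v|>0$. There is a test that selects $u$ when $|x-u|\le\theta/4$, and $v$ when $|x-v|\le\theta/4$, with error probability at most $2e^{-cmH(\theta)}$. It can be chosen in either of two ways:

(a) using $f$, with no further condition;

(b) using only the $a_i$ and the ranks of the $y_i$, provided that $m$ resolves $\theta+\nu$.

*Proof.* Put $o=(u+v)/|u+v|$ if $\theta\le1$, and $o=0$ otherwise. Let $t_i=\langle a_i,o\rangle$ and $s_i=\langle a_i,u-v\rangle/\theta$. Each test selects $u$ if a statistic $T$ is positive, and $T$ changes sign when $u$ and $v$ are exchanged. So it suffices to bound $\mathbb P(T\le0)$ when $|x-u|\le\theta/4$.

In this case $\langle x,u-v\rangle/\theta\ge\theta/4$, and $|x-o|\le\theta$. Thus (9) holds with $\kappa=\langle x,o\rangle$ and $\nu^2+\theta^2/16\le R^2\le\nu^2+\theta^2$. We can write

$$s=\beta\omega+\sqrt{1-\beta^2}\,g,\qquad\beta\ge\theta/(4R),$$

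with $g$ standard normal and independent of $(t,\omega)$. In particular $\beta^2b(R)\gtrsim H(\theta)$.

Let $E$ be an upper half-line contained in $[-A,\infty)$. The normal hazard rate on $[-A,\infty)$ is at least some $c_A\in(0,1]$. For $\lambda=c_A\beta$,

$$\mathbb Ee^{-\lambda s1_{\omega\in E}}=\mathbb P(\omega\notin E)+e^{\lambda^2/2}\,\mathbb P(\omega-\lambda\beta\in E)\le1-c'_A\beta^2\,\mathbb P(\omega\in E).\tag{11}$$

(b) Take $T=\sum_{\text{inverted}}(s_i-s_j)/\sqrt2$. By $(*)$ and (11),
$$\mathbb E[e^{-\lambda T}\mid t_1,\dots,t_m]\le\exp\Big(-c\beta^2\sum_{\text{pairs}}\mathbb P(\text{inverted}\mid t_1,\dots,t_m)\Big).$$
Lemma 10 and Markov's inequality finish the proof.

(a) Take $T=\sum_{|t_i|\le A/\theta}\operatorname{sign}(y_i-f(t_i))\,s_i$, with $\operatorname{sign}0=0$. Since $b(R)\gtrsim\theta$, we can fix an absolute $A$ such that $\mathbb P(|t|>A/\theta)\le b(R)/8$.

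If $\theta\le1$, then $1-\kappa\le\min(R^2,\theta^2)\le R\theta$. If $\theta>1$, then $t=0$. So, given $t$ with $|t|\le A/\theta$, the event $\{y>f(t)\}$ is an upper half-line in $\omega$ contained in $[-A,\infty)$. Likewise $\{y<f(t)\}$ is a lower half-line contained in $(-\infty,A]$. Applying (11) to these two disjoint events gives

$$\mathbb Ee^{-\lambda T}\le\big(1-c\beta^2\,\mathbb P(y\ne f(t),\ |t|\le A/\theta)\big)^m .$$

If $\kappa t$ is within $CR$ of some $\tau\in\Gamma$, then $w$ falls on each side of $\tau$ with conditional probability at least $c$. On at least one side, $f$ never equals $f(t)$. By (10), the probability in the last display is at least $c\,b(R)$. ∎

## 5. The upper bounds in Theorems 1 and 2

Fix a real $m>0$ and $\varepsilon\in(\Theta_m,2]$. We show that $M\ge C_2m$ observations give error at most $20\varepsilon$ with probability at least $0.9$. Put $\alpha_*=\inf\{r:mH(r)\ge1\}$.

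**Step 0: we may assume $mH(\varepsilon)\ge1$.** Suppose two points of $K$ are at a distance $\theta$ with $mH(\theta)<1$. The uniform measure on them shows that $\theta$ is $m$-thick. So $K$ has no distances in $[\varepsilon,\alpha_*)$. If $\alpha_*>2$, any point of $K$ is an adequate estimator.

Otherwise replace $\varepsilon$ by $\varepsilon'=\max(\varepsilon,\alpha_*/40)$ and $m$ by $m'=Cm$. Then $m'H(\varepsilon')\ge1$ and $\varepsilon'>\Theta_{m'}$. The estimator below takes values in $K$. An error of at most $20\varepsilon'$ is then either at most $20\varepsilon$, or less than $\alpha_*$ and hence less than $\varepsilon$.

From now on write $\Phi=\Phi_m$ and $\psi(\alpha)=e^{-\Phi(\alpha,4)}$.

**Step 1: compactness.** There is $\alpha_0\in(0,\varepsilon/4)$ with the following property. For all $\theta\in[\varepsilon,2]$, all $u\in K$, and every probability measure $\pi$ on $K\cap\bar B(u,\theta)$, some $v\in K$ and $\alpha\in[\alpha_0,\theta/4]$ satisfy

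$$\pi(B(v,\alpha))>\tfrac12\psi(\alpha)/\psi(\theta).\tag{12}$$

Otherwise take counterexamples with $\alpha_0\to0$, and pass to a subsequence along which $\theta$, $u$ and $\pi$ converge. Upper bounds on the mass of open balls survive weak limits. So the limit satisfies (2) for $\alpha<\theta/4$, and by monotone convergence also for $\alpha=\theta/4$. This contradicts $\varepsilon>\Theta_m$.

**Step 2: a cover by balls of varying radii.** Let $F\subset K$ be a finite $\alpha_0$-net. Choose a measure $\mu$ on $F$ of largest total mass subject to

$$\mu(\bar B(v,\alpha))\le\psi(\alpha)\qquad(v\in K,\ \alpha_0\le\alpha\le\varepsilon).$$

These conditions amount to one constraint for each subset of $F$. By compactness, the strongest constraint on each subset is attained by a ball. Maximality therefore puts every point of $F$ in a ball where equality holds.

By Vitali's covering lemma, there are finitely many disjoint such balls $\bar B(v_j,\alpha_j)$ whose threefold dilates cover $F$. The balls $\bar B(v_j,4\alpha_j)$ then cover $K$.

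Now start from any ball $\bar B(u,\theta)$ of positive mass, with $u\in K$ and $\varepsilon\le\theta\le2$. Apply (12) repeatedly to normalized restrictions of $\mu$, until the radius is at most $\varepsilon$. Each step divides the radius by at least $4$ and reduces the ratio $\mu(\text{ball})/\psi(\text{radius})$ by at most a factor $2$. The final ratio is at most $1$. Hence $\mu(\bar B(u,\theta))\le2\sqrt{\theta/\varepsilon}\,\psi(\theta)$, and this extends trivially to $2<\theta\le4$. Disjointness of the chosen balls gives

$$\sum_{j:\,|v_j-u|\le r}e^{-\Phi(\alpha_j,2r)}\le3\sqrt{r/\varepsilon}\qquad(u\in K,\ \varepsilon\le r\le2).\tag{13}$$

Put $\alpha_j'=\max(\alpha_j,\alpha_*,\nu)$ and
$$\Lambda_j(\theta)=\int_{\alpha'_j}^\theta b(r)\,\frac{dr}r,$$
taken to be $0$ if $\theta\le\alpha_j'$. The integrand of $\Phi$ vanishes below $\alpha_*$, so Lemma 6 gives

$$\Phi(\alpha_j,\theta)\lesssim m\big(H(\theta)+\Lambda_j(\theta)\big).\tag{14}$$

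**Step 3: a consistency statistic.** Let $\operatorname{res}_i(v)$ be the distance from $\langle a_i,v\rangle$ to the nearest finite endpoint of the interval $f^{-1}(y_i)$. These endpoints belong to $\Gamma$, and the one nearest to $w_i$ is at distance $\operatorname{dist}(w_i,\Gamma)$ from $w_i$. For a large absolute $C_3$, define

$$S_j(\theta)=\int_{\alpha'_j}^\theta\#\{i\le M:\operatorname{res}_i(v_j)\le C_3r\}\,\frac{dr}r .$$

Fix an index, labelled $0$, such that $|x-v_0|\le4\alpha_0^\circ$, where $\alpha_0^\circ$ denotes the radius of that ball.

*The correct centre.* For $\alpha_0'\le r\le2$, Lemma 7(a) with $\zeta=\langle a,v_0\rangle$ gives $\mathbb P(\operatorname{res}(v_0)\le C_3r)\ge b(r)/4$. In this range $b(r)\gtrsim H(2r)\ge1/m$.

For $M$ i.i.d. uniform variables, Chernoff bounds at dyadic levels show that, with probability at least $0.95$, every interval $[0,p]$ with $p\ge C/M$ contains at least $Mp/4$ of them. So for large $C_2$, with probability at least $0.95$,

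$$S_0(\theta)\ge M\Lambda_0(\theta)/16\qquad\text{for all }\theta\in[\alpha_0',2].\tag{15}$$

*A wrong centre.* Let $\theta=|v_j-v_0|\ge16\varepsilon$, and suppose $\theta>\nu$. Then $|v_j-x|\asymp\theta$ and $\sigma^2\le5$. We claim that

$$\mathbb P(\operatorname{res}(v_j)\le C_3r)\lesssim(r/\theta)\,b(\theta)\qquad(0<r\le\theta).\tag{16}$$

Write $\langle a,v_j\rangle=\gamma w+sg$, where $\gamma=\langle v_j,x\rangle/\sigma^2$ and $g$ is standard normal and independent of $w$.

If $\langle v_j,x\rangle\ge-1/2$, then $s\asymp\theta$ and $|1-\gamma|\lesssim\theta^2$. Given $w$, there are at most two endpoints, both in $\Gamma$. So the conditional probability in (16) is at most $C(r/\theta)\exp(-c\operatorname{dist}(\gamma w,\Gamma)^2/\theta^2)$. Lemma 7(c) proves (16).

If $\langle v_j,x\rangle<-1/2$, then $\gamma\le-0.1$, $\theta\ge1$ and $b(\theta)\asymp1$. Each endpoint is a nondecreasing function of $w$. Given $g$, the event in (16) therefore confines $w$ to two intervals of length $O(r)$. This proves (16) in this case too.

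We have $S_j(\theta)\le\sum_i\log_+(C_3\theta/\operatorname{res}_i(v_j))$. By (16), each summand $Y$ satisfies $\mathbb Ee^{Y/2}\le1+CH(\theta)$. Hence, if $\Lambda_j(\theta)\ge C_4H(\theta)$ for a large absolute $C_4$,

$$\mathbb P\big(S_j(\theta)\ge M\Lambda_j(\theta)/16\big)\le e^{CMH(\theta)-M\Lambda_j(\theta)/32}\le e^{-cM(H(\theta)+\Lambda_j(\theta))}.\tag{17}$$

The hypothesis $\Lambda_j(\theta)\ge C_4H(\theta)$ already implies $\theta>\nu$.

**Step 4: the tournament.** Every two centres at a distance $\theta\ge16\varepsilon$ play a match. Let $v_j$ be the one with the smaller radius, with ties broken by index.

- If $\Lambda_j(\theta)\ge C_4H(\theta)$, then $v_j$ wins exactly when $S_j(\theta)\ge M\Lambda_j(\theta)/16$.
- Otherwise the test of Lemma 11(a) decides.

Output a centre that wins all its matches, or any centre if there is none.

Consider the match between $v_0$ and $v_k$. The probability that (15) holds and $v_0$ loses is at most $2e^{-cM(H(\theta)+\Lambda_k(\theta))}$, by the following three cases.

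- If the first rule is applied to $v_0$, it cannot lose on (15).
- If the first rule is applied to $v_k$, use (17).
- If the second rule is used, then $\Lambda_k(\theta)<C_4H(\theta)$, and Lemma 11 applies because $|x-v_0|\le\theta/4$.

By (14), this probability is at most $2e^{-cC_2\Phi(\alpha_k,\theta)}$.

Let $r\in\{2,1,\frac12,\dots\}$ satisfy $r/2<\theta\le r$. Since $mH(\varepsilon)\ge1$, we have $\Phi(\alpha_k,\theta)\ge\log(\theta/\varepsilon)$ and $\Phi(\theta,2r)\lesssim\Phi(\theta/2,\theta)$. For large $C_2$, the probability is therefore at most $2(\varepsilon/r)^3e^{-\Phi(\alpha_k,2r)}$. By (13), the sum over all $k$ is at most $\sum_{r\ge16\varepsilon}6(\varepsilon/r)^{5/2}<0.01$.

So $v_0$ wins all its matches with probability at least $0.9$. Any other undefeated centre then lies within $16\varepsilon$ of $v_0$, and the error is at most $20\varepsilon$. This proves Theorem 1. ∎

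**The upper bound in Theorem 2.** Suppose $D(\theta)\le mH(\theta)$. The set $K\cap\bar B(u,\theta)$ is covered by $e^{D(\theta)}$ open balls of radius $\theta/4$ centred in $K$. Under any $\pi$, one of them has mass at least $e^{-D(\theta)}$. Either $D(\theta)=0$ or $mH(\theta)\ge\log2$. In both cases $D(\theta)\le\Phi_{Cm}(\theta/4,\theta)$, so $\theta$ is not $Cm$-thick. Thus $\Theta_{Cm}\le\delta_m$, and Theorem 1 applies. ∎

## 6. Unknown link and noise level

All matches in this section use the rank test of Lemma 11(b). If $m$ resolves $r$, it resolves every larger number. Also $mr\ge C$, because $b(r)\le\min(1,qr)$.

### Proof of Theorem 3

Let $r_k=2^{1-k}$, and let $N_k$ be a maximal $r_k/32$-separated subset of $K$. Start from any $u_0\in K$.

Given $u_k$, the candidates are the points of $N_k\cap\bar B(u_k,2r_k)$. Let $u_{k+1}$ be a candidate that beats every candidate at distance at least $r_k/8$ from it. If there is none, put $u_{k+1}=u_k$. Since $|u_{k+1}-u_k|\le2r_k$, the limit $\hat x=\lim u_k$ exists and satisfies $|\hat x-u_k|\le4r_k$.

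Let $x_k\in N_k$ be nearest to $x$. Let $G_k$ be the event that $x_k$ beats every $v\in N_k$ with $r_k/8\le|v-x_k|\le4r_k$. If $|u_k-x|\le r_k$ and $G_k$ holds, then $x_k$ is an undefeated candidate. So $|u_{k+1}-x_k|<r_k/8$, and hence $|u_{k+1}-x|\le r_{k+1}$. It remains to show that $\sum_{r_k\ge16\varepsilon}\mathbb P(G_k^c)\le0.1$.

Four successive coverings give
$$\log|N_k\cap\bar B(x_k,4r_k)|\le\sum_{j=0}^3D(4^{1-j}r_k).$$
Here $D(\theta)\le D(2)$ for $\theta>2$. By (3) and Lemmas 6 and 11, we get $\mathbb P(G_k^c)\le2e^{-cmH(r_k)}$. The exponents grow geometrically in each of two ranges:

- for $\varepsilon\le r\le\nu$, we have $mH(r)\ge(r/\varepsilon)^2mH(\varepsilon)/4$;
- for $\max(\varepsilon,\nu)\le r\le2$, we have $mH(r)\gtrsim mr\ge Cr/(\varepsilon+\nu)$.

So the sum is at most $0.1$ when the constants in the hypotheses are large. ∎

### Proof of Theorem 4

The hypotheses give $m\theta_k^2\ge(\theta_k+\nu)^2$ and $m(\theta_k+\nu)\ge1$. Hence $\theta_k\ge m^{-3/2}$, $\nu\le\sqrt m$ and $J\lesssim\log m$.

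**The algorithm.** Start with $u=0$. At stage $k$, put $\theta=\theta_k$ and do the following.

1. On the first half of the batch, pair the observations according to $t_i=\langle a_i,u\rangle$, and compute
$$Y=\frac1{\sqrt2}\sum_{\text{inverted}}\big((a_i-t_iu)-(a_j-t_ju)\big).$$
2. Form the candidates $P_K(u+\lambda Y)$, where $\lambda$ ranges over the powers of $1.01$ in $[m^{-5},m^5]$. For $k\ge1$, include $u$ as well.
3. Using the second half of the batch, replace $u$ by a candidate that beats all candidates at distance at least $\theta/4$ from it. If there is none, take any candidate.

**Analysis.** Condition on the earlier batches, and suppose $|x-u|\le\theta$. This holds at stage $0$. We show that, except with probability $Ce^{-cm_kH(\theta)}$, some candidate lies within $\theta/16$ of $x$. We may assume $|x-u|>\theta/16$.

Put $\kappa=\langle x,u\rangle$ and $x_\perp=x-\kappa u$. Then $c\theta\le|x_\perp|\le\theta$, and (9) holds with $R\asymp\theta+\nu$. Gaussian regression gives $a_i-t_iu=\omega_ix_\perp/R+g_i$, where $g_i$ is centered Gaussian, has covariance at most $I_n$, and is independent of $(t_i,\omega_i)$.

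Let $N$ be the number of inverted pairs, and let $Z=\sum_{\text{inverted}}\bar\omega$. Conditionally on all $(t_i,\omega_i)$,

$$Y=(Z/R)\,x_\perp+\sqrt N\,g,$$

where $g$ is centered Gaussian with covariance at most $I_n$.

By $(*)$, given the $t_i$, the sums $\omega_i+\omega_j$ and the set of inverted pairs, the terms of $Z$ are independent. Each stochastically dominates the absolute value of a standard normal. So Lemma 10 and Chernoff bounds give, except with probability $Ce^{-cm_kb(R)}$,

$$N\gtrsim m_kb(R),\qquad N/4\le Z\le m^2 .$$

For $k\ge1$, some grid value satisfies $1\le\lambda\kappa Z/R\le1.01$. For $k=0$, take any $\lambda$. In both cases $u+\lambda Y$ is a positive multiple of

$$x+\eta x_\perp+\gamma g,\qquad0\le\eta\le0.01,\qquad\gamma\le5R/\sqrt N\lesssim\theta/\sqrt{m_kH(\theta)} .$$

Because $K$ lies on the sphere, $v=P_K(u+\lambda Y)$ maximizes the inner product with this vector over $K$. Comparing $v$ with $x$ gives

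$$\tfrac12|v-x|^2\le0.01\,\theta\,|v-x|+\gamma\langle g,v-x\rangle .$$

By Gaussian comparison and concentration, for every $s>0$,
$$\sup_{v\in K}\frac{\langle g,v-x\rangle}{\max(\theta,|v-x|)}\le\sqrt{d(\theta)}+s$$
except with probability $e^{-s^2/2}$. Take $s=c\sqrt{m_kH(\theta)}$. The hypothesis then gives $\gamma\langle g,v-x\rangle\le0.001\,\theta\max(\theta,|v-x|)$, which forces $|v-x|\le\theta/16$.

By Lemma 11(b), a candidate within $\theta/16$ of $x$ wins all its matches, except with probability $C(\log m)e^{-cm_kH(\theta)}$. In that case the new $u$ lies within $\theta/4+\theta/16\le\theta/2$ of $x$. Since $m_kH(\theta_k)\ge C(1+\log\log m)$ and $J\lesssim\log m$, a union bound over the stages completes the proof. ∎
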